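\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=*,label={\normalfont(\roman*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
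\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Galois descent for multiple $T$-values]{A Galois descent for multiple $T$-values, \\ and a zero--one law for the Kaneko--Tsumura conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Tsumura conjectured that every multiple zeta value is a linear combination of their multiple $T$-values, and observed that the dimensions of the latter satisfy the Fibonacci recursion in even weight. We construct an explicit algebra of integrals over rooted forests which contains all multiple $T$-values, and prove that its motivic version has both properties. We then show that motivic multiple $T$-values span either all of this algebra or an exponentially small part of it, and that the same alternative holds for the multiple zeta values they span. The conjecture itself remains open.
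\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\ldots,k_d$ with $k_d\geq2$, the series
\[
\zeta(k_1,\ldots,k_d)=\sum_{0<m_1<\cdots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}
\]
is a \emph{multiple zeta value} (MZV) of weight $k_1+\cdots+k_d$. Inserting signs $(\pm1)^{m_j}$ gives the \emph{alternating multiple zeta values} (AMZV's). Prescribing the parity of each $m_j$ instead gives, up to a factor $2^d$, the \emph{multiple mixed values} of Xu and Zhao \cite{XZ1}, which are linear combinations of AMZV's. We put $m_0=0$, and call $j$ a \emph{defect} of a multiple mixed value if $m_j\equiv m_{j-1} \pmod 2$.

Two parity patterns have received most of the attention. Taking every $m_j$ odd gives Hoffman's multiple $t$-values \cite{Hof}. Murakami \cite{Mur} proved that those of maximal height, meaning that all $k_j\geq2$, span exactly the space of MZV's. Charlton, Hoffman and Sato \cite{CHS} recently found an explicit formula for this descent. The pattern with no defects gives the \emph{multiple $T$-values} (MTV's) of Kaneko and Tsumura \cite{KT},
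\[
T(k_1,\ldots,k_d)=2^d\sum_{\substack{0<m_1<\cdots<m_d\\ m_j\equiv j \bmod 2}}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,.
\]
Their relation to MZV's is much less well understood. Kaneko and Tsumura found numerically that MTV's of weight $0,1,\ldots,13$ span spaces of dimension
\begin{equation}\label{eqn:table}
1,\ 0,\ 1,\ 1,\ 2,\ 2,\ 4,\ 5,\ 9,\ 10,\ 19,\ 23,\ 42,\ 49\,.
\end{equation}
They noticed that each entry of even weight $\geq2$ is the sum of the previous two, saw no pattern in odd weight, and proposed the following.

\begin{Conj}[Kaneko--Tsumura, \cite{KT}]\label{conj:KT}
Every multiple zeta value is a $\Q$-linear combination of multiple $T$-values of the same weight.
\end{Conj}

Our first result, Theorem~\ref{thm:desc}, gives an explicit algebra which contains the MTV's and the MZV's, and whose motivic dimensions begin with \eqref{eqn:table}. Our second result, Theorem~\ref{thm:law}, shows that the motivic form of Conjecture~\ref{conj:KT} cannot fail by a small margin.

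We work in the graded algebra $\cH$ of motivic AMZV's. It has a period map to $\mathbb{R}$, and derivations $D_r\colon\cH\to\cL_r\otimes\cH$, where $\cL_r$ is the weight $r$ part of $\cH$ modulo products and $\zeta^\mot(2)$. Write $\cZ,\cT\subset\cH$ for the spans of the motivic MZV's and MTV's. Murakami's proof rests on a criterion of Glanois \cite{Gla}: an element $\xi$ lies in $\cZ$ if and only if $D_1\xi=0$ and $D_r\xi\in\cL_r\otimes\cZ$ for all \emph{odd} $r$. The algebra we need is obtained by using \emph{even} $r$ instead. To describe it explicitly we introduce some notation.

\subsection*{Forest integrals}
A \emph{forest} $\tau$ is a finite rooted forest in which every vertex $v$ carries an integer weight $k_v\geq1$. The weight of $\tau$ is $\sum_v k_v$. We write $\tau_v$ for the tree formed by $v$ and its descendants. The \emph{branches} at $v$ are the trees $\tau_{v'}$, for $v'$ a child of $v$. Define
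\[
J(\tau)=\int\prod_{v}\frac{s_v^{k_v-1}}{(k_v-1)!}\,\frac{\dd s_v}{e^{s_v}+1}\,,
\]
where we integrate over all $s_v>0$ such that $s_v>s_{v'}$ whenever $v'$ is a child of $v$. These integrals always converge. For a chain with weights $k_1,\ldots,k_d$, read from the root, we write $J(k_1,\ldots,k_d)$. Thus $J(1)=\log2$ and $J(k)=(1-2^{1-k})\zeta(k)$ for $k\geq2$.

Let $w(\tau)$ be the sum of the words $z_{k_{v_1}}\cdots z_{k_{v_d}}$, taken over all orderings $v_1,\ldots,v_d$ of the vertices in which parents precede their children. Splitting the domain accordingly writes $J(\tau)$ as a sum of chain integrals. These are combinations of AMZV's, and have canonical lifts to $\cH$ (see Section~\ref{sec:fd}), so we obtain $J^\mot(\tau)\in\cH$.

We call $\tau$ \emph{admissible} if
\[
\text{every vertex of weight $1$ has a branch of odd weight.}
\]
Let $\cF\subset\cH$ be the span of the $J^\mot(\tau)$ with $\tau$ admissible. It is a graded algebra, since a disjoint union of forests corresponds to the product of their integrals.

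\subsection*{Two power series}
Define $W(q),S(q)\in\Q[[q]]$ by $W(0)=0$ and
\begin{equation}\label{eqn:WS}
S(q)=\frac{(1-q^2)(1-q-W(q))}{1-q-q^2}\,,\qquad
(1-W(q))^2=q^2+\frac{1-3q^2+q^4}{(1-q^2)^2}\,S(q^2)\,.
\end{equation}
These equations determine the coefficients recursively, and $W$ is even.

\begin{Thm}[Galois descent]\label{thm:desc}
The algebra $\cF$ has the following properties.
\begin{enumerate}
\item An element $\xi\in\cH$ lies in $\cF$ if and only if $D_1\xi=0$ and $D_r\xi\in\cL_r\otimes\cF$ for all even $r$.
\item We have $\cT\subset\cF$ and $\cZ\subset\cF$. In particular every real MTV, and every real MZV, is a $\Q$-linear combination of admissible forest integrals of the same weight.
\item The dimensions $f_n=\dim\cF_n$ are given by
\[
\sum_{n\geq0}f_nq^n=\frac{1}{1-q-q^2}\Big(1-\frac{q}{1-W(q)}\Big)\,.
\]
In particular $f_n=f_{n-1}+f_{n-2}$ for every even $n\geq2$.
\item The elements $\zeta^\mot(2)^sJ^\mot(\tau)$, with $s\geq0$ and $\tau$ admissible with all $k_v$ odd, span $\cF$. All linear relations among them come, for fixed $s$, from linear relations among the $w(\tau)$.
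\end{enumerate}
\end{Thm}

For example, the chain $(1,3)$ is admissible and the chain $(3,1)$ is not. The space $\cF_4$ has basis $J^\mot(4),J^\mot(1,3)$, and the classical evaluations in weight $4$ give
\[
T(1,3)=2J(1,3)+\tfrac12J(4)=0.64908\ldots\,.
\]
Branching is first needed in weight $7$. The chain $(1,3,3)$ is not admissible, but a root of weight $1$ with two leaves of weight $3$ is, and its integral is $2J(1,3,3)$.

The numbers $f_0,\ldots,f_{13}$ are exactly those in \eqref{eqn:table}. We therefore expect that $\cT=\cF$, which would imply Conjecture~\ref{conj:KT}. The next theorem reduces both statements to asymptotic ones.

\begin{Thm}[Zero--one law]\label{thm:law}
The following alternatives hold.
\begin{enumerate}
\item Either $\cT=\cF$, or there is $\theta<1$ such that $\dim\cT_n\leq\theta^nf_n$ for all large $n$.
\item Either $\cZ\subset\cT$, or there are $\theta<1$ and $\varepsilon>0$ such that, for all large $n$,
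\[
\dim(\cZ_n\cap\cT_n)\leq\theta^n\dim\cZ_n\,,
\]
and $\cZ_n$ is not even contained in the span of the motivic multiple mixed values with at most $\varepsilon n$ defects.
\end{enumerate}
\end{Thm}

\begin{Rem}[What is not proved]
We do not decide which alternative holds in Theorem~\ref{thm:law}. The inclusion of the MZV's and the Fibonacci recursion are established here for $\cF$, and remain conjectural for $\cT$. Exact dimension statements refer to motivic values; for real numbers they are upper bounds.
\end{Rem}

\begin{Rem}[Earlier work]
The question of which individual MTV's or multiple mixed values descend to MZV's is studied in \cite{KT,Mur,XZ2}; here we study their span. The parity argument in Proposition~\ref{prop:T} is a motivic relative of the parity theorem of \cite{KT}. The reduction modulo $2$ in Proposition~\ref{prop:deligne} is due to Deligne \cite{Del}, and we repeat it in the coordinates we need. The pruning formula \eqref{eqn:prune} is the familiar link between the Connes--Kreimer coproduct \cite{CK} and deconcatenation. Our chain integrals are level two counterparts of Umezawa's shifted log-sine integrals, whose descent to MZV's for odd entries was proved by Bachmann \cite{Bac}.
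\end{Rem}

In Section~\ref{sec:app} we draw some consequences of the two theorems. Section~\ref{sec:recap} collects the facts we need about free Lie algebras and motivic AMZV's. We prove Theorem~\ref{thm:desc} in Section~\ref{sec:desc}, and Theorem~\ref{thm:law} in Section~\ref{sec:law}.

\section{Applications to dimensions and to the conjecture}\label{sec:app}

\subsection{The odd weights}
Solving \eqref{eqn:WS} gives
\begin{align*}
S(q)&=1+q^3+q^5+q^6+2q^7+q^8+\cdots\,,\\
W(q)&=q^4+q^6+3q^8+4q^{10}+8q^{12}+13q^{14}+26q^{16}+\cdots\,,\\
\frac{1}{1-W(q)}\eqqcolon\sum_{n\geq0}c_nq^n&=1+q^4+q^6+4q^8+6q^{10}+16q^{12}+30q^{14}+72q^{16}+\cdots\,.
\end{align*}
Theorem~\ref{thm:desc}(iii) says that $f_n=f_{n-1}+f_{n-2}-c_{n-1}$ for $n\geq2$. This reproduces \eqref{eqn:table}, and continues it with $91$, $110$, $201$, $239$, $440$. The next proposition explains why no simple rule is visible in odd weight.

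\begin{Prop}\label{prop:beta}
The limit $\beta=\lim f_n^{1/n}$ exists, and $1/\beta$ is the least positive zero of the right-hand side $Q(q)$ of the second equation in \eqref{eqn:WS}. The sequence $f_n$ satisfies no linear recurrence with constant coefficients.
\end{Prop}

\begin{proof}
The first sentence is Lemma~\ref{lem:growth}(i) below, which also shows that $\beta>1$ and that $Q$ is analytic at $1/\beta$. Now
\[
\frac{Q(q)}{q^2}=1-\Big(\frac{1}{(1-q^2)^2}-\frac{1}{q^2}\Big)S(q^2)\,.
\]
At $q=1/\beta$ both factors in the last term are positive and have positive derivative. So the zero is simple, and $1-W=\sqrt{Q}$ is not a rational function. Hence neither is $\sum f_nq^n$.
\end{proof}

Numerically $\beta\approx1.51$, between the growth rates $1.324\ldots$ for $\cZ$ and $1.618\ldots$ for $\cH$.

\subsection{Criteria for real numbers}
Let $\mathsf{T}_n\subset\mathbb{R}$ be the $\Q$-span of the MTV's of weight $n$.

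\begin{Prop}
If $\dim\mathsf{T}_n\geq f_n$ for some $n$, then Conjecture~\ref{conj:KT} holds in weight $n$. If $\limsup(\dim\mathsf{T}_n)^{1/n}\geq\beta$, then it holds in every weight.
\end{Prop}

\begin{proof}
We have $\dim\mathsf{T}_n\leq\dim\cT_n$. The first hypothesis therefore gives $\cT_n=\cF_n$, and the second gives $\cT=\cF$ by Theorem~\ref{thm:law}(i). Now use $\cZ\subset\cF$ and take periods.
\end{proof}

In particular, if the numerically observed dimensions \eqref{eqn:table} are correct, then they imply Conjecture~\ref{conj:KT} in those weights.

\subsection{Equivalent forms of the motivic conjecture}
Theorem~\ref{thm:law}(ii) immediately gives the following.

\begin{Prop}
The following are equivalent.
\begin{enumerate}
\item $\cZ_n\subset\cT_n$ for all $n$.
\item $\cZ_n\subset\cT_n$ for infinitely many $n$.
\item $\limsup\,\big(\dim(\cZ_n\cap\cT_n)/\dim\cZ_n\big)^{1/n}=1$.
\item For every $\varepsilon>0$ there are infinitely many $n$ such that $\cZ_n$ lies in the span of the motivic multiple mixed values with at most $\varepsilon n$ defects.
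\end{enumerate}
\end{Prop}

For instance, the multiple $S$-values of \cite{XZ1}, defined by $m_j\equiv j+1\pmod2$, have exactly one defect. So if motivic MZV's are combinations of $S$-values and $T$-values, then they are combinations of $T$-values alone.

\section{Recap of free Lie algebras and motivic alternating multiple zeta values}\label{sec:recap}

\subsection{Free Lie algebras and their invariants}
All Lie algebras are over $\Q$, graded by positive weights, and of finite dimension in each weight. Subalgebras are graded. We write $\fl=\fl^\ev\oplus\fl^\od$ according to the parity of the weight.

By the Shirshov--Witt theorem \cite[Chapter 2]{Reu}, a subalgebra $\fs$ of a free Lie algebra is free, on any homogeneous lift of a basis of $\fs/[\fs,\fs]$. If this quotient has Hilbert series $a(q)$, then $U\fs$ has Hilbert series $1/(1-a(q))$. It also follows that commuting elements of a free Lie algebra are proportional.

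The graded dual $B=(U\fl)^\vee$ is a polynomial algebra with indecomposables $\fl^\vee$. The Lie algebra $\fl$ acts on it by the derivations $(d_\ell f)(g)=f(g\ell)$. When $\fl$ is free, $B$ is the shuffle algebra on its generators.

\begin{Lem}\label{lem:inv}
For a subalgebra $\fs\subset\fl$, the algebra of invariants $B^\fs$ has Hilbert series $\prod_n(1-q^n)^{-\dim(\fl/\fs)_n}$. The restriction map $B^\fs\to(\fl/\fs)^\vee$ is onto, and any homogeneous lift of a basis generates $B^\fs$.
\end{Lem}

\begin{proof}
We have $B^\fs=(U\fl/U\fl\cdot\fs)^\vee$. The Poincar\'e--Birkhoff--Witt theorem gives its Hilbert series, and shows that $\fl\cap U\fl\cdot\fs=\fs$, whence the surjectivity. A lift of a basis is part of a system of polynomial generators of $B$. So it generates a subalgebra of $B^\fs$ with the same Hilbert series.
\end{proof}

\subsection{The motivic Lie algebra}
Contracting $D_r$ with elements of $\fg_r=\cL_r^\vee$ gives derivations of $\cH$ which lower the weight by $r$. They form a Lie algebra $\fg$. We use the following results of Deligne--Goncharov \cite{DG}, Deligne \cite{Del}, Brown \cite{Bro} and Glanois \cite{Gla}.

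\begin{Thm}\label{thm:known}
The Lie algebra $\fg$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\ldots$, with $\sigma_1(\log^\mot2)=1$ and $\sigma_m(\zeta^\mot(m))\neq0$ for $m\geq3$. There is a $\fg$-equivariant isomorphism of graded algebras $\cH\cong(U\fg)^\vee\otimes\Q[\zeta^\mot(2)]$. If $\fn\subset\fg$ is the ideal generated by $\sigma_1$, then $\cZ=\cH^\fn$.
\end{Thm}

\subsection{The action on iterated integrals}
Let $\cV=\Q\langle e_0,e_1,e_{-1}\rangle$, and put $e_\infty=-e_0-e_1-e_{-1}$ and $u=e_1+e_{-1}$. Let
\[
\Phi=\sum I^\mot(0;a_1,\ldots,a_n;1)\,e_{a_1}\cdots e_{a_n}
\]
be the generating series of the motivic iterated integrals of the forms $\dd t/(t-a_i)$, $a_i\in\{0,\pm1\}$, over $0<t_1<\cdots<t_n<1$. We regularize with the tangent vectors $1$ at $0$, and $-2$ at $1$. Thus $\Phi$ is group-like, with linear term $(\log^\mot2)\,u$.

For $\sigma\in\fg_n$ with $n\geq2$, and $a,b\in\{0,\pm1,\infty\}$, let $\psi_{ab}\in\cV$ be obtained by applying $\sigma$ to the weight $n$ part of the analogous series from $a$ to $b$. It is a Lie polynomial of degree $n$, independent of the tangent vectors. The following properties are standard; see \cite[\S\S4--5]{DG} and \cite{Gon}.

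\subsubsection*{Composition of paths} We have $\psi_{ab}+\psi_{bc}=\psi_{ac}$.

\subsubsection*{Functoriality} If $\gamma$ is one of the maps $t\mapsto\pm t^{\pm1}$, acting on $\cV$ by $e_a\mapsto e_{\gamma(a)}$, then $\gamma\psi_{ab}=\psi_{\gamma(a)\gamma(b)}$.

\subsubsection*{Local monodromy} The assignment $\partial_\sigma e_a=[\psi_{0a},e_a]$, for all four values of $a$, defines a derivation of $\cV$. In other words
\begin{equation}\label{eqn:special}
\sum_{a\in\{0,\pm1,\infty\}}[\psi_{0a},e_a]=0\,.
\end{equation}

\subsubsection*{The coaction formula} Writing $\psi_\sigma=\psi_{01}$, we have
\begin{equation}\label{eqn:action}
\sigma\Phi=\partial_\sigma\Phi+\Phi\,\psi_\sigma\,.
\end{equation}
This also holds for $\sigma_1$, with $\psi_{\sigma_1}=u$, $\partial_{\sigma_1}e_0=0$ and $\partial_{\sigma_1}e_{\pm1}=[u,e_{\pm1}]$. Applying \eqref{eqn:action} twice gives the first of the following formulas, and the second follows from it:
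\begin{equation}\label{eqn:bracket}
\psi_{[\rho,\sigma]}=[\psi_\rho,\psi_\sigma]+\partial_\sigma\psi_\rho-\partial_\rho\psi_\sigma\,,\qquad
\partial_{[\rho,\sigma]}=[\partial_\sigma,\partial_\rho]\,.
\end{equation}

\section{Proof of the Galois descent}\label{sec:desc}

We shall identify $\cF$ with the invariants of a subalgebra $\fk\subset\fg$.

\subsection{Subalgebras containing the even part}
Let $\fl$ be a Lie algebra, and $\Xi$ a finite set of homogeneous elements of odd weight. Let $\fp(\fl,\Xi)$ be the subalgebra generated by $\fl^\ev$ and $\Xi$. Let $\fk(\fl,\Xi)$ be the ideal of $\fp(\fl,\Xi)$ generated by $\Xi$. The quotient of the former by the latter lives in even weight, so they have the same odd part. We use the following evident fact repeatedly.
\begin{quote}
$(*)$ If a subspace of an $\fl$-module is stable under $\fl^\ev$ and killed by $\Xi$, then it is killed by $\fk(\fl,\Xi)$.
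\end{quote}
Without further decoration, $\fp$ and $\fk$ mean $\fp(\fg,\{\sigma_1\})$ and $\fk(\fg,\{\sigma_1\})$. Clearly $\fk\subset\fn$.

\begin{Lem}\label{lem:hilb}
Let $\fl$ be free on generators of odd weight, with Hilbert series $V$. Let $A_\Xi$ and $W_\Xi$ be the odd and even parts of the Hilbert series of the abelianization of $\fp(\fl,\Xi)$. Then the invariants of $\fp(\fl,\Xi)$ and of $\fk(\fl,\Xi)$ in $(U\fl)^\vee$ have Hilbert series
\[
S_\Xi=\frac{1-W_\Xi-A_\Xi}{1-V}\qquad\text{and}\qquad E_\Xi=\frac{S_\Xi}{1-W_\Xi}
\]
respectively. Moreover
\begin{equation}\label{eqn:Q}
(1-W_\Xi)^2=A_\Xi^2+(1-V^2)\,S_\Xi(q^2)\eqqcolon Q_\Xi\,,\qquad
S_\Xi=\frac{(1+V)\,S_\Xi(q^2)}{1-W_\Xi+A_\Xi}\,.
\end{equation}
\end{Lem}

\begin{proof}
The algebra $\fp(\fl,\Xi)$ is free, and $\fk(\fl,\Xi)$ is the ideal generated by its odd part. The quotient is therefore free on the even generators. The formulas for $S_\Xi$ and $E_\Xi$ now follow from Lemma~\ref{lem:inv}.

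Since $\fl/\fp(\fl,\Xi)$ lives in odd weight, $S_\Xi$ is a product of factors $(1-q^n)^{-1}$ with $n$ odd. Hence $S_\Xi(q)S_\Xi(-q)=S_\Xi(q^2)$. Substituting $S_\Xi(-q)=(1-W_\Xi+A_\Xi)/(1+V)$ gives both equations in \eqref{eqn:Q}.
\end{proof}

For $(\fg,\{\sigma_1\})$ we have $V=q/(1-q^2)$ and $A_\Xi=q$. Thus $W_\Xi$ and $S_\Xi$ solve \eqref{eqn:WS}, and Theorem~\ref{thm:known} gives
\begin{equation}\label{eqn:hilb}
\sum_{n\geq0}\dim\cH_n^\fk\,q^n=\frac{1}{1-q-q^2}\Big(1-\frac{q}{1-W(q)}\Big)\,.
\end{equation}

\subsection{Multiple \texorpdfstring{$T$}{T}-values}
Put $x=\frac12(e_0-e_\infty)$ and $y=\frac12(e_{-1}-e_1)$. Then $x,y,u$ freely generate $\cV$. The maps $t\mapsto\pm t^{\pm1}$ fix $u$ and act on $x,y$ by signs. In particular they preserve the two-sided ideal $I$ generated by $u$. The map $\iota\colon t\mapsto-1/t$ sends $(x,y,u)$ to $(-x,-y,u)$.

We have
\[
\sum_{a\in\{0,\pm1\}}e_a\frac{\dd t}{t-a}=e_0\frac{\dd t}{t}+y\,\frac{2\,\dd t}{1-t^2}-\frac u2\,\frac{2t\,\dd t}{1-t^2}\,.
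\]
On integrating term by term, the second form raises the summation index by an odd number, and the third raises it by an even number. So, up to rational factors, the motivic multiple mixed values with $p$ defects are the coefficients in $\Phi$ of the convergent words in $e_0,y,u$ which have $p$ letters $u$.

In particular, the convergent coefficients of $\Phi\bmod I$ are the motivic MTV's. This series is group-like and has no linear term. By shuffle regularization all its coefficients lie in $\cT$, and $\cT$ is an algebra.

For $\sigma\in\fg_n$ with $n\geq2$, define
\[
\chi_x=\psi_{\infty0}\,,\qquad\chi_y=\psi_{1,-1}\,,\qquad\chi_u=\tfrac12(\psi_{01}+\psi_{\infty,-1})\,.
\]
By functoriality, $\iota$ fixes $\chi_u$ and changes the signs of $\chi_x$ and $\chi_y$. Therefore
\begin{equation}\label{eqn:parity}
\text{the number of letters $u$ in a word is}\quad
\begin{cases}\equiv n \pmod 2&\text{in $\chi_u$,}\\ \equiv n-1\pmod 2&\text{in $\chi_x$ and $\chi_y$.}\end{cases}
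\end{equation}
Composition of paths gives
\begin{equation}\label{eqn:du}
\psi_\sigma=\chi_u-\tfrac12(\chi_x+\chi_y)\,,\qquad
\partial_\sigma u=[\psi_\sigma,u]+[\chi_y,e_{-1}]\,.
\end{equation}

\begin{Prop}\label{prop:T}
The algebra $\cT$ is stable under $\fg^\ev$ and killed by $\sigma_1$. Hence $\cT\subset\cH^\fk$.
\end{Prop}

\begin{proof}
If $\sigma$ has even weight, then $\chi_y\in I$ by \eqref{eqn:parity}, so $\partial_\sigma I\subset I$ by \eqref{eqn:du}. Then \eqref{eqn:action} expresses the coefficients of $\sigma\Phi\bmod I$ as rational combinations of those of $\Phi\bmod I$. For $\sigma_1$, both terms on the right of \eqref{eqn:action} vanish modulo $I$. Now apply $(*)$.
\end{proof}

\subsection{Admissible forests}
Let $\fz$ be the free Lie algebra on $z_1,z_2,\ldots$, where $z_k$ has weight $k$, and put $\fK=\fk(\fz,\{z_1\})$. We view $w(\tau)$ as an element of the shuffle algebra $(U\fz)^\vee$. A disjoint union of forests then corresponds to the shuffle product. Attaching a new root of weight $k$ below $\tau$ gives the concatenation $z_kw(\tau)$.

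Let $\pi\colon\fz\to\fg$ be the homomorphism which sends $z_k$ to $\sigma_k$ for odd $k$, and to $0$ for even $k$. It identifies $B=(U\fg)^\vee$ with the span of the words in $z_1,z_3,z_5,\ldots$.

\begin{Prop}\label{prop:forest}
If $\tau$ is admissible, then $w(\tau)$ is killed by $\fK$. The space $B^\fk$ is spanned by the $w(\tau)$ with $\tau$ admissible and all $k_v$ odd.
\end{Prop}

\begin{proof}
A final segment of one of the orderings in $w(\tau)$ is a union of trees $\tau_v$. A Lie polynomial $\ell$ pairs to zero with every non-trivial shuffle product, so only single trees contribute to
\begin{equation}\label{eqn:prune}
d_\ell\,w(\tau)=\sum_v\langle w(\tau_v),\ell\rangle\,w(\tau\setminus\tau_v)\,.
\end{equation}
If $\ell$ has even weight, only trees $\tau_v$ of even weight are removed. Removing one does not change the parity of any remaining branch, and it does not remove an odd branch from a remaining vertex. So the span of the $w(\tau)$ with $\tau$ admissible is stable under $\fz^\ev$. It is killed by $z_1$, as an admissible forest has no leaf of weight $1$. By $(*)$ it is killed by $\fK$. Since $\pi(\fK)=\fk$, the elements $w(\tau)$ in the second statement lie in $B^\fk$.

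It remains to show that they span. All vertex weights are now odd. A homogeneous $f\in B$ of positive weight can be written uniquely as $f=\sum_kz_kf_k$, where $f_k(g)=f(\sigma_kg)$. If $f$ is invariant under a subalgebra, then so is each $f_k$.

We first show, by induction on the weight, that $B^\fp$ is contained in the span of the $w(\tau)$ for which every tree of $\tau$ is admissible of odd weight. By Lemma~\ref{lem:inv}, $B^\fp$ is generated by elements of odd weight, so it suffices to treat such an element $f$. Its weight is at least $3$, since $z_1\notin B^\fp$. By induction, each $f_k$ is a combination of forests of the stated kind, and those occurring in $f_1$ are non-empty. Attaching a root of weight $k$ to these forests gives admissible trees of odd weight, as required.

Now $\fk^\od=\fp^\od$, so Lemma~\ref{lem:inv} shows that $B^\fk$ is generated by $B^\fp$ and elements of even weight. Let $f\in B^\fk$ have positive even weight. By a second induction, each $f_k$ is a combination of admissible forests. These have odd weight, so each contains a tree of odd weight. Attaching a root therefore again gives admissible trees.
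\end{proof}

\subsection{Motivic forest integrals}\label{sec:fd}
Embed $\fz$ in $\Q\langle e_0,e_{-1}\rangle$ by $z_k=(-\ad e_0)^{k-1}e_{-1}$. By Lazard elimination, its image consists of the Lie polynomials in which $e_0$ has coefficient zero. The series $\Lambda=\Phi|_{e_1=0}$ is the exponential of such a Lie series, so we may write
\[
\Lambda=\sum J^\mot(k_1,\ldots,k_d)\,z_{k_1}\cdots z_{k_d}\,,\qquad J^\mot(\tau)\coloneqq\langle w(\tau),\Lambda\rangle\,.
\]

These elements have the expected periods. Indeed, let $G(t)$ be the series of iterated integrals from $0$ to $t$, with $e_1=0$. Then $G_1(t)=G(t)\,t^{-e_0}$ tends to $1$ as $t\to0$, and satisfies
\[
\dd G_1=G_1\sum_{k\geq1}z_k\frac{(-\log t)^{k-1}}{(k-1)!}\frac{\dd t}{1+t}\,.
\]
Substituting $t=e^{-s}$ identifies the coefficients of $G_1(1)$ with the chain integrals of the introduction.

Put $\lambda_\sigma=\psi_\sigma|_{e_1=0}\in\fz$. The derivation $\partial_\sigma$ descends to the quotient by $e_1$, where it is given by
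\[
\partial_\sigma e_0=0\,,\qquad\partial_\sigma z_1=[\mu_\sigma,z_1]\,.
\]
Here $\mu_\sigma=\psi_{0,-1}|_{e_1=0}\in\fz$ in weight $\geq2$, and $\mu_{\sigma_1}=z_1$. In particular $\partial_\sigma$ preserves $\fz$. On this quotient $\partial_{\sigma_1}=0$, so \eqref{eqn:bracket} shows that $\partial_\sigma=0$ for all $\sigma\in\fn$. Hence
\begin{equation}\label{eqn:lambda}
\sigma\Lambda=\Lambda\lambda_\sigma\,,\qquad
\lambda_{[\rho,\sigma]}=[\lambda_\rho,\lambda_\sigma]-\partial_\rho\lambda_\sigma\qquad\text{for $\sigma\in\fn$, $\rho\in\fg$.}
\end{equation}

\begin{Prop}\label{prop:Finv}
We have $\cF\subset\cH^\fk$.
\end{Prop}

\begin{proof}
Let $\rho\in\fg^\ev$. Then $\partial_\rho$ preserves $\fz^\ev$, and $\partial_\rho z_1=[\mu_\rho,z_1]\in\fK$. So $\partial_\rho$ preserves $\fK$, as does $\ad\lambda_\rho$. The same is true for $\rho=\sigma_1$, since $\partial_{\sigma_1}=0$ and $\lambda_{\sigma_1}=z_1$. By \eqref{eqn:lambda}, the space of $\sigma\in\fn$ with $\lambda_\sigma\in\fK$ is therefore stable under $\ad\fp$. It contains $\sigma_1$, hence all of $\fk$.

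For $\sigma\in\fk$ and $\tau$ admissible, Proposition~\ref{prop:forest} now gives $\sigma J^\mot(\tau)=\langle d_{\lambda_\sigma}w(\tau),\Lambda\rangle=0$.
\end{proof}

\begin{Prop}[cf.\ Deligne, \cite{Del}]\label{prop:deligne}
The map $B\otimes\Q[\zeta^\mot(2)]\to\cH$ induced by $f\mapsto\langle f,\Lambda\rangle$ is an isomorphism of graded algebras.
\end{Prop}

\begin{proof}
The map is multiplicative because $\Lambda$ is group-like, and both sides are polynomial algebras. Modulo $\zeta^\mot(2)$, the map on indecomposables is the transpose of the linear map $\pi\lambda\colon\fg\to\fg$. We must show that $\pi\lambda$ is bijective.

Grade $\fz$ by the length in the $z_k$. For odd $m\geq3$, the distribution relation gives $J^\mot(m)=(1-2^{1-m})\zeta^\mot(m)$. Scale $\sigma_m$ so that $\sigma_mJ^\mot(m)=1$. Then, up to terms of length $\geq2$,
\[
\lambda_{\sigma_m}=z_m\,,\qquad\mu_{\sigma_m}=-\frac{2^{m-1}}{2^{m-1}-1}\,z_m\,.
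\]
Let $\sigma$ be a Lie monomial of length $r$ in $\sigma_1,\sigma_3,\ldots$. By \eqref{eqn:bracket} and induction on $r$, the following hold in the free Lie algebra on the $z_k$ over $\Z_{(2)}$.
\begin{itemize}
\item The derivation $\partial_\sigma$ raises length by at least $r$. Its part which raises length by exactly $r$ is integral and divisible by $2$.
\item The element $\lambda_\sigma$ has no terms of length $<r$. Its part of length $r$ is integral, and congruent modulo $2$ to the same monomial in $z_1,z_3,\ldots$.
\end{itemize}
So in each weight $\pi\lambda$ is block triangular for the length, and the diagonal blocks are congruent to the identity modulo $2$. It is therefore bijective.
\end{proof}

We can now prove Theorem~\ref{thm:desc}. Note that $\zeta^\mot(2)=2J^\mot(2)\in\cF$. By Propositions \ref{prop:forest}, \ref{prop:Finv} and \ref{prop:deligne}, we have injections
\[
B^\fk\otimes\Q[\zeta^\mot(2)]\hookrightarrow\cF\hookrightarrow\cH^\fk\,.
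\]
By Theorem~\ref{thm:known} the two ends have the same Hilbert series, so both maps are bijective. This proves (iv), and shows that
\begin{equation}\label{eqn:F}
\cF=\cH^\fk\,.
\end{equation}
Part (iii) is now \eqref{eqn:hilb}. Part (ii) follows from Proposition~\ref{prop:T} and $\fk\subset\fn$.

For (i), the space $\cH^\fk$ is killed by $\sigma_1$, and is stable under $\fg^\ev$ because $\fk$ is an ideal of $\fp$. Conversely, if $\xi$ satisfies the conditions in (i), then $\Q\xi+\cF$ is stable under $\fg^\ev$ and killed by $\sigma_1$. By $(*)$ we get $\xi\in\cH^\fk$. \qed

\section{Proof of the zero--one law}\label{sec:law}

\subsection{The annihilator of the multiple \texorpdfstring{$T$}{T}-values}
For $p\geq1$, put $\fh^p=\{\sigma\in\fg\mid\psi_\sigma\in I^p\}$, and write $\fh=\fh^1$.

\begin{Prop}\label{prop:filt}
For $p,p'\geq1$ the following hold.
\begin{enumerate}
\item The space $\fh^p$ kills every motivic multiple mixed value with fewer than $p$ defects.
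\item $[\fh^p,\fh^{p'}]\subset\fh^{p+p'}$.
\item $[\fg,\fh^\ev]\subset\fh$.
\item We have $\cT=\cH^\fh$. Moreover $\fk\subset\fh$ and $[\fg^\ev,\fh]\subset\fh$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\sigma\in\fh^p$ have weight $n\geq2$. By functoriality $\psi_{0,\pm1}$ and $\psi_{\infty,\pm1}$ lie in $I^p$. Hence $\chi_x,\chi_y,\chi_u\in I^p$ and $\partial_\sigma\cV\subset I^p$. The last inclusion also holds for $\sigma_1$, with $p=1$. By \eqref{eqn:action} we get $\sigma\Phi\equiv0\bmod I^p$, which is (i).

Equation \eqref{eqn:special} reads $[x,\chi_x]+[y,\chi_y]+[u,\chi_u]=0$. It says that the coefficients of
\[
H=x\chi_x+y\chi_y+u\chi_u
\]
are invariant under cyclic rotation of words. Every word of $H$ contains a $u$, since $p\geq1$, and every word of $H$ which begins with $u$ contains at least $p+1$ of them. By rotating, we see that every word of $H$ does. Therefore
\begin{equation}\label{eqn:gain}
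\chi_x,\chi_y\in I^{p+1}\,.
\end{equation}
Now \eqref{eqn:du} gives $\partial_\sigma u\in I^{p+1}$; for $\sigma_1$ we even have $\partial_{\sigma_1}u=0$. It follows that $\partial_\sigma I^{p'}\subset I^{p+p'}$, and \eqref{eqn:bracket} gives (ii).

Suppose that $\sigma\in\fh$ has even weight. Then $\chi_u\in I^2$ by \eqref{eqn:parity}, so $\psi_\sigma\in I^2$ by \eqref{eqn:du} and \eqref{eqn:gain}. Every derivation maps $I^2$ into $I$. Hence, for any $\rho\in\fg$, all three terms of $\psi_{[\rho,\sigma]}$ in \eqref{eqn:bracket} lie in $I$. This proves (iii).

By (i), $\fh$ kills $\cT$. Conversely, if $\sigma\in\fg_n$ kills $\cT_n$, then $\psi_\sigma\in I$. So $\fh$ is the annihilator of $\cT$, and $\cT$ maps onto $(\fg/\fh)^\vee$. The algebra $\cT$ also contains $T^\mot(2)=\frac32\zeta^\mot(2)$, so $\cT=\cH^\fh$ by Lemma~\ref{lem:inv} and Theorem~\ref{thm:known}. The remaining claims in (iv) follow from Proposition~\ref{prop:T}.
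\end{proof}

\begin{Lem}\label{lem:odd}
If $\fh\neq\fk$, then $\fh$ contains a homogeneous element of odd weight outside $\fp$. If $\fh\not\subset\fn$, then it contains a homogeneous element of odd weight outside $\fn$.
\end{Lem}

\begin{proof}
Let $\xi\in\fh\setminus\fk$ be homogeneous. Since $\fp^\od=\fk^\od$, we may assume that its weight is even. Choose an odd $m$ greater than this weight. Then $[\xi,\sigma_m]\in\fh$ by Proposition~\ref{prop:filt}(iii), and we claim that $[\xi,\sigma_m]\notin\fk$.

Write $\eta\in\fg$ as $\sum_k\eta_k\sigma_k$ in the free algebra $U\fg$, and put $\nabla\eta=\eta_m$. Then
\[
\nabla[\rho,\eta]=\rho\,\nabla\eta-\eta\,\nabla\rho\,.
\]
The right ideal $\fk\cdot U\fg$ is stable under left multiplication by $\fp$. So the space of $\eta\in\fk$ with $\nabla\eta\in\fk\cdot U\fg$ is stable under $\ad\fp$. It contains $\sigma_1$, and hence equals $\fk$. But $\nabla[\xi,\sigma_m]=\xi$, and $\fg\cap\fk\cdot U\fg=\fk$ by Poincar\'e--Birkhoff--Witt. This proves the claim.

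For the second statement, let $\xi\in\fh\setminus\fn$ be homogeneous of even weight. Then $[\xi,\sigma_3]$ lies in $\fh$, and is non-zero in the free Lie algebra $\fg/\fn$.
\end{proof}

\subsection{An extra odd generator lowers the growth rate}
We use the notation of Lemma~\ref{lem:hilb}.

\begin{Lem}\label{lem:growth}
Let $(\fl,\Xi)$ be either $(\fg,\{\sigma_1\})$ or $(\fg/\fn,\varnothing)$, and let $R$ be the radius of convergence of $E_\Xi$.
\begin{enumerate}
\item We have $0<R<1$, the series $Q_\Xi$ is analytic at $R$, and $R$ is its least positive zero. Moreover $(\dim\cF_n)^{1/n}\to1/R$ in the first case, and $(\dim\cZ_n)^{1/n}\to1/R$ in the second.
\item Let $\xi\notin\fp(\fl,\Xi)$ be homogeneous of odd weight, and put $\Xi'=\Xi\cup\{\xi\}$. Then the radius of convergence $R'$ of $E_{\Xi'}$ satisfies $R'>R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Coefficientwise, $E_\Xi$ lies between the Hilbert series of $U(\fg/\fn)$ and $U\fg$, so $0<R<1$. Both $S_\Xi$ and $1/(1-W_\Xi)$ have non-negative coefficients and constant term $1$, so both converge for $|q|<R$. Thus $Q_\Xi>0$ on $[0,R)$. Since $R^2<R$, the series $S_\Xi(q^2)$ and $Q_\Xi$ are analytic at $R$.

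Suppose that $Q_\Xi(R)>0$. Then $1-W_\Xi=\sqrt{Q_\Xi}$ is analytic and positive at $R$. By the second equation of \eqref{eqn:Q}, $S_\Xi$ and $E_\Xi$ are analytic there too. This contradicts Pringsheim's theorem, so $Q_\Xi(R)=0$.

It follows that $1/(1-W_\Xi)$ has radius of convergence exactly $R$. In the first case, its coefficients $c_n$ satisfy $c_{n+n'}\geq c_nc_{n'}$, and are positive for even $n\geq4$. By Fekete's lemma, $c_n^{1/n}\to1/R$ along even $n$. As $f_n\geq c_n$ and $f_{n+3}\geq c_n$, we get $f_n^{1/n}\to1/R$. In the second case the limit follows from $\sum\dim\cZ_n\,q^n=1/(1-q^2-q^3)$. This proves (i).

For (ii), let $\xi$ have weight $m$; then $m\geq3$. Its class in the abelianization of $\fp(\fl,\Xi')$ is non-zero, since otherwise this Lie algebra would be generated by $\fl^\ev$ and $\Xi$. So $A_{\Xi'}=A_\Xi+q^m$. We also have $S_{\Xi'}\leq S_\Xi$ and $E_{\Xi'}\leq E_\Xi$ coefficientwise, so $R'\geq R$.

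If $R'=R$, then the argument of (i) gives $Q_{\Xi'}(R)=0$. However, $Q_\Xi(R)=0$ forces $V(R)\geq1$, and therefore
\begin{align*}
Q_{\Xi'}(R)&=A_{\Xi'}(R)^2-(V(R)^2-1)\,S_{\Xi'}(R^2)\\
&>A_\Xi(R)^2-(V(R)^2-1)\,S_\Xi(R^2)=0\,.
\end{align*}
Hence $R'>R$.
\end{proof}

\subsection{Conclusion}
We now prove Theorem~\ref{thm:law}. Suppose that $\cT\neq\cF$. By \eqref{eqn:F} and Proposition~\ref{prop:filt}(iv), we have $\fh\neq\fk$. Lemma~\ref{lem:odd} gives a homogeneous $\xi\in\fh\setminus\fp$ of odd weight. The subalgebra $\fh$ contains $\Xi'=\{\sigma_1,\xi\}$ and is stable under $\ad\fg^\ev$, so it contains $\fk(\fg,\Xi')$. The Hilbert series of $\cT$ is therefore at most $E_{\Xi'}/(1-q^2)$ coefficientwise. Lemma~\ref{lem:growth} now gives part (i).

Suppose next that $\cZ\not\subset\cT$. Since $\cZ=\cH^\fn$ and $\cT=\cH^\fh$, we have $\fh\not\subset\fn$. Choose a homogeneous $\xi\in\fh\setminus\fn$ of odd weight, with image $\bar\xi\in\fg/\fn$. The subspace $\cZ\cap\cT$ of
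\[
\cZ\cong U(\fg/\fn)^\vee\otimes\Q[\zeta^\mot(2)]
\]
is killed by $\fk(\fg/\fn,\{\bar\xi\})$. So Lemma~\ref{lem:growth} gives the inequality in part (ii).

Finally, put $\xi'=[[\sigma_3,\sigma_5],\xi]\in\fh$ and $\eta_p=(\ad\xi)^p\xi'$ for $p\geq0$. By Proposition~\ref{prop:filt}, $\eta_p$ lies in $\fh^{p+1}$, so it kills all motivic multiple mixed values with at most $p$ defects. Each bracket in the definition of $\eta_p$ is between elements of different weights, so $\eta_p$ is non-zero in the free Lie algebra $\fg/\fn$. Hence $\eta_p(Z)=1$ for some $Z\in\cZ_N$, where $N$ is the weight of $\eta_p$. Note that $3<N\leq C(p+1)$, for a constant $C$ independent of $p$.

The derivation $\eta_p$ kills $\zeta^\mot(2)$ and $\zeta^\mot(3)$ for reasons of weight. Multiplying $Z$ by monomials in these shows that $\eta_p$ is non-zero on $\cZ_n$ for every $n\geq N+2$. Taking $\varepsilon=1/(2C)$ and $p=\lfloor\varepsilon n\rfloor$, for large $n$, completes the proof. \qed

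\end{document}
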